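# Identification and Estimation of Heterogeneous Spatial Dynamic Panel Models without Instruments

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that unit-specific spillovers in spatial dynamic panels can be learned without instruments, even when it is unknown which shocks are correlated. Suppose that spillovers are positive and shock covariances nonnegative. In the absence of latent factors, all coefficients are globally identified on every strongly connected network if each shock is correlated with fewer than half of the shocks, counting itself. The threshold is sharp on every connected undirected network. Each spatial coefficient can be read off an eigenvector of a $2\times2$ matrix built from the covariances of three units. When every unit has an informative triad of this kind, the resulting closed-form estimator tolerates interactive effects of arbitrary strength. It attains the minimax rate $1/N+1/T$ up to a logarithm, and it delivers $\sqrt N$ inference on mean coefficients without bias correction. Average direct and indirect effects are estimated as if the coefficients were observed.

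## 1 Introduction

Connected regions, banks or households move together for three reasons. They respond to one another, they are hit by correlated local shocks, and they share aggregate shocks. Only the first mechanism implies that an intervention in one unit will spread, and separating it from the other two is the problem posed by Manski (1993). The problem is harder when each unit has its own response, because $N$ spillover coefficients must then be recovered from one simultaneous system.

Likelihood methods for spatial dynamic panels with interactive effects were developed for a common spillover coefficient (Shi and Lee, 2017; Bai and Li, 2021). Chen, Shin and Zheng (2022) allow heterogeneous coefficients in static panels. The starting point of this paper is Chen, Cui, Sarafidis and Yamagata (2025), who add dynamics and propose a mean group IV estimator. Both papers draw their identification from covariates, in the tradition of Bramoullé, Djebbari and Fortin (2009). The covariates must be strictly exogenous, must affect the outcome, and must reveal the factors on which they load. In a growth regression, this role falls to investment and education. For asset returns or house prices there may be no candidate at all.

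The alternative is to restrict the covariances of the shocks (Hausman and Taylor, 1983). Graham (2008), Rose (2017) and Martellosio (2022) do so for a common peer effect, and Gabaix and Koijen (2024) for spillovers through an aggregate. Two papers are closest to this one. Aquaro, Bailey and Pesaran (2021) allow heterogeneous coefficients on a general network with uncorrelated shocks, and give conditions for local identification. Qian (2023) proves global identification when all units respond to the same aggregate and shock correlations are zero or known. He also shows that latent factors destroy identification in that model. Table 1.1 summarises the comparison.

**Table 1.1: Results for unit-specific spillover coefficients**

| Paper | Network | Needs exogenous covariates | Correlated shocks | Latent factors | Identification |
|---|---|---|---|---|---|
| Aquaro et al. (2021) | general | no | no | no | local |
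| Chen et al. (2022) | general | yes | yes | yes | IV rank condition |
| Qian (2023) | rank one | no | if known | no | global |
| Chen et al. (2025) | general | yes | yes | yes | IV rank condition |
| This paper | general | no | unknown pattern | any strength | global, sharp threshold |

This paper makes three contributions.

1. **A majority rule.** Suppose that each row of the shock covariance matrix has at most $s$ nonzero entries, in unknown positions. Under sign restrictions, the model is identified if $s<N/2$. On every connected undirected network, identification fails if $s\ge N/2$ (Theorem 3.1).
2. **A closed form.** Any three units with uncorrelated shocks determine their own spillover coefficients through a $2\times2$ eigenvalue problem (Theorem 3.2). The other units' coefficients are not needed.
3. **Estimation under interactive effects.** The sample version of the formula is minimax optimal up to a logarithm, whatever the strength of the factors (Theorem 3.3). Inference requires $T/N^2\to0$ for individual coefficients and $N/T^2\to0$ for their mean, up to logarithms (Theorems 3.4 and 3.5). These are the growth conditions that Chen et al. (2025) obtain with instruments.

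The assumptions are not nested with those of the IV approach. We use sign restrictions and serially independent shocks, which that approach does not need. Proposition 3.1 removes the sign restrictions generically when shocks are uncorrelated.

Several ingredients have precedents. Majority rules and median estimators are known for invalid instruments (Han, 2008; Kang, Zhang, Cai and Small, 2016), where there is one causal coefficient rather than $N$ interdependent ones. Odd cycles of uncorrelated pairs identify single-factor models (Stanghellini, 1997). The two-root structure of the moment equations appears in Qian (2023) for the rank-one network. Controlling weak factors through the nuclear norm follows Armstrong, Weidner and Zeleneev (2022).

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the spectral, Frobenius and nuclear norms, and $\langle U,V\rangle=\operatorname{tr}(U'V)$. Inequalities between vectors or matrices are entrywise. Positive constants $c$ and $C$ do not depend on $N$, $T$ or the unit, and may change between lines. Limits are taken as $N,T\to\infty$ jointly. Proofs are in Appendix A.

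## 2 Model and Estimation Approach

For $i=1,\dots,N$ and $t=1,\dots,T$, let

$$
y_{it}=\psi_i z_{it}+\gamma_i'q_{it}+\lambda_i'f_t+\varepsilon_{it},\qquad z_{it}=\sum_{j=1}^N w_{ij}y_{jt}. \tag{2.1}
$$

The matrix $W=(w_{ij})$ is known and nonnegative, with zero diagonal. The $r$ factors $f_t$ are latent and may include a constant. The vector $q_{it}$ contains $p\ge0$ predetermined regressors, such as lags of $y_{it}$ and $z_{it}$, covariates and their spatial lags. The parameter of interest is $\theta_i=(\psi_i,\gamma_i')'$, and $\gamma_i=0$ is allowed. Write

$$
\Psi=\operatorname{diag}(\psi_i),\qquad B=I-\Psi W,\qquad G=WB^{-1},\qquad \Omega=\operatorname{Var}(\varepsilon_t).
$$

The stacked regressors follow

$$
q_t=A_1y_{t-1}+A_2q_{t-1}+\Gamma f_t+\eta_t. \tag{2.2}
$$

The matrices in (2.2) are unknown and are never estimated, so past outcomes may feed back into the covariates. Rows that define lagged outcomes have no error term.

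Let $D$ be block diagonal with blocks $\gamma_i'$, and let $\Lambda$ have rows $\lambda_i'$. Then $x_t=(y_t',q_t')'$ satisfies $x_t=Ax_{t-1}+Lf_t+e_t$, where

$$
A=\begin{pmatrix}B^{-1}D\\ I\end{pmatrix}(A_1,\ A_2),\qquad
L=\begin{pmatrix}B^{-1}(D\Gamma+\Lambda)\\ \Gamma\end{pmatrix},\qquad
e_t=\begin{pmatrix}B^{-1}(D\eta_t+\varepsilon_t)\\ \eta_t\end{pmatrix}.
$$

The data are $x_t=\sum_{l\ge0}A^l(Lf_{t-l}+e_{t-l})$. A superscript $0$ marks the factor-free part $x_t^0=\sum_{l\ge0}A^le_{t-l}$, which solves (2.1)–(2.2) with $f_t=0$. Define

$$
g_{ij}=\mathbb E(z^0_{it}\varepsilon_{jt})=(G\Omega)_{ij},\qquad Q_i=\mathbb E(q_{it}^0q_{it}^{0\prime}),\qquad \pi_i=Q_i^{-1}\mathbb E(q^0_{it}z^0_{it}).
$$

A *triad* is an ordered triple $(i,j,k)$ of distinct units, which need not be neighbours. It is *valid* if $\Omega_{ij}=\Omega_{jk}=\Omega_{ki}=0$. Its *strength* is

$$
\kappa_{ijk}=g_{ij}g_{jk}g_{ki}+g_{ji}g_{kj}g_{ik}.
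$$

Let $v_{it}=(\dot y_{it},\dot z_{it})'$ be the residual from projecting $(y^0_{it},z^0_{it})'$ on the unit's own regressors $q^0_{it}$. Set

$$
\mathbf C_{ij}=\mathbb E(v_{it}v_{jt}'),\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad M=\mathbf C_{ij}J\,\mathbf C_{jk}J\,\mathbf C_{ki}J. \tag{2.3}
$$

Theorem 3.2 shows that, for a valid triad of positive strength, $(\psi_i,1)'$ is the eigenvector of $M$ for its larger eigenvalue. Explicitly,

$$
\psi_i=\frac{P_{11}P_{21}+P_{12}P_{22}}{P_{21}^2+P_{22}^2},\qquad
P=M-\tfrac12\Big(\operatorname{tr}M-\sqrt{(\operatorname{tr}M)^2-4\det M}\Big)I_2. \tag{2.4}
$$

The *triad estimator* $\hat\theta_{ijk}$ of $\theta_i$ is computed in three steps.

1. Stack the vectors $(y_{it},z_{it},q_{it}')'$ into an $N(p+2)\times T$ matrix $H$. Subtract its best rank-$m$ approximation and call the result $\hat H$.
2. Evaluate (2.3)–(2.4) with the sample moments of $\hat H$ in place of population moments. This gives $\hat\psi_i$.
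3. Using the rows of $\hat H$, regress $y_{it}-\hat\psi_iz_{it}$ on $q_{it}$ to obtain $\hat\gamma_i$. Project the estimate on the parameter set $\Theta$.

If a step is undefined, the estimate is a fixed point of $\Theta$.

When a valid triad is known for unit $i$, we set $\hat\theta_i=\hat\theta_{ijk}$. Otherwise we choose a set $\mathcal N_i$ of other units, and take $\hat\theta_i$ to be the coordinatewise median of $\hat\theta_{ijk}$ over distinct $j,k\in\mathcal N_i$. The mean group estimator is $\hat\theta_{MG}=N^{-1}\sum_i\hat\theta_i$.

**Remark 2.1.** With heterogeneous dynamics, the common component of $y_t$ is an infinite distributed lag of $f_t$ (Chudik and Pesaran, 2015). It is therefore only approximately of low rank, and $m$ has to grow logarithmically. The factors themselves need not be estimated consistently.

## 3 Assumptions and Asymptotic Theory

### 3.1 Assumptions

These assumptions govern estimation. Theorem 3.1 and Proposition 3.1 use only the conditions stated with them.

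**Assumption 1 (shocks).** We have $\varepsilon_t=K_1\xi_{1t}$ and $\eta_t=K_2\xi_{2t}$, with $\|K_1\|,\|K_2\|\le C$ and $\Omega_{ii}\ge c$. The vectors $\xi_{1t},\xi_{2t}$ have at most $CN$ coordinates. All coordinates in all periods are independent, with mean zero, unit variance and fourth moment at most $C$.

**Assumption 2 (stability).** We have $\|W\|\le C$, $\|B^{-1}\|\le C$ and $\|A^l\|\le C\varrho^l$ for a fixed $\varrho\in(0,1)$.

**Assumption 3 (factors).** The number $r\ge1$ is fixed, and $\sup_t\mathbb E\|Lf_t\|^2\le CN$. The number of removed components satisfies

$$
m\ge r+\frac{r\log\min\{N,T\}}{2\log(1/\varrho)}.
$$

If $A=0$, only $m\ge r$ is required.

**Assumption 4 (coefficients).** The dimension $p$ is fixed, and $\Theta\subset\mathbb R^{p+1}$ is known, compact and convex. Each $\theta_i$ is at distance at least $c$ from the complement of $\Theta$. The eigenvalues of each $Q_i$ are at least $c$.

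**Assumption 5 (triads).** One of the following holds.

- (a) For each $i$, a valid triad $(i,j,k)$ is known.
- (b) Each row of $\Omega$ has at most $s$ nonzero entries, in unknown positions. The bound $s$ is fixed and known, and $|\mathcal N_i|=6s$.

In either case, each unit belongs to at most $C$ of the triads used, and every valid triad used has $\kappa_{ijk}\ge c$.

Assumption 3 places no lower bound on the loadings. Factors may be pervasive, weak, local or absent, and may depend on the shocks. The choice $m\approx(\log\min\{N,T\})^2$ is eventually admissible for every $r$ and $\varrho$.

Assumption 5 takes the place of instrument relevance, and it can be checked from the network. Suppose that $\psi\ge0$, $\Omega\ge0$ and $\Psi W$ has spectral radius below one. Expanding $G=W+W\Psi W+\cdots$ gives, for any path $a,a_1,\dots,a_l,b$,

$$
g_{ab}\ge w_{aa_1}\psi_{a_1}w_{a_1a_2}\cdots\psi_{a_l}w_{a_lb}\,\Omega_{bb}. \tag{3.1}
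$$

Consider a connected undirected network of bounded degree, with link weights and spillovers bounded away from zero. By (3.1), the strength and overlap conditions hold if $\mathcal N_i$ consists of the units nearest to $i$. If a triad is a triangle of the network, no lower bound on the spillovers is needed. The assumption excludes dense networks in which all weights vanish, as it must in view of Qian (2023).

### 3.2 Identification

For the next two results, $N$ is fixed and there are no latent factors. A *structure* $(\psi,\gamma,\Omega)$ *fits* the data if $By_t-Dq_t$ is uncorrelated with $q_t$ and has variance $\Omega$. We maintain that each $\mathbb E(q_{it}q_{it}')$ is nonsingular.

Let $\mathcal C_s$ be the class of structures such that

- $\psi\ge0$ and $\Psi W$ has spectral radius below one;
- $\Omega$ is positive definite and $\Omega\ge0$;
- each row of $\Omega$ has at most $s$ nonzero entries, including the diagonal one.

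The positions and sizes of the nonzero entries are unrestricted. Call $W$ *undirected* if it is symmetric up to a positive rescaling of its rows. This includes row-normalised weights.

**Theorem 3.1 (majority rule).**

*(a) Let $W$ be strongly connected and $s<N/2$. If a structure in $\mathcal C_s$ with $\psi>0$ fits the data, then no other structure in $\mathcal C_s$ does.*

*(b) Let $W$ be connected and undirected, and $s\ge N/2$. Take any $\psi>0$ for which $\Psi W$ has spectral radius below one. Then there are structures $(\psi,0,\Omega)$ and $(\tilde\psi,0,\tilde\Omega)$ in $\mathcal C_s$, with $0<\tilde\psi_i\ne\psi_i$ for every $i$, that generate the same distribution under Gaussian shocks.*

The mechanism is as follows. If a candidate understates some spillovers, the omitted feedback makes all the residuals of those units positively correlated. If it overstates some spillovers, it can fit only when the true shocks of those units are all correlated. One of the two groups, together with the correctly specified units, contains at least half of the network.

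The case $s=1$ gives global identification of positive spillovers in the model of Aquaro et al. (2021), on every strongly connected network with $N\ge3$. In that model the sign restrictions can be dropped at almost every parameter value.

**Proposition 3.1 (coefficients of either sign).** *Suppose that $w_{ij}>0$ if and only if $w_{ji}>0$, and that the network is connected and is neither a star nor complete. For Lebesgue-almost every $\psi\in\mathbb R^N$ and positive diagonal $\Omega$, the following holds. If $(\psi,\gamma,\Omega)$ fits the data, then no other structure with diagonal shock covariance does.*

The next result makes identification constructive.

**Theorem 3.2 (closed form).** *Let $(i,j,k)$ be a valid triad. The matrix $M$ in (2.3) has eigenvalues*

$$
\mu_+=g_{ij}g_{jk}g_{ki},\qquad \mu_-=-g_{ji}g_{kj}g_{ik},
$$

*and $M(\psi_i,1)'=\mu_+(\psi_i,1)'$. If $\kappa_{ijk}>0$, then (2.4) holds.*

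**Remark 3.1.** The formula uses three rows of $W$ and three zero covariances. Sign restrictions serve only to ensure $\kappa_{ijk}>0$, which selects the correct eigenvector. The estimation results below therefore also cover negative coefficients whenever Assumption 5 holds.

### 3.3 Asymptotic Theory

We now restore the latent factors, and write

$$
a_{NT}=m\Big(\frac1N+\frac1T\Big).
$$

**Theorem 3.3 (minimax rate).**

*(a) Under Assumptions 1–5, for all $N$ and $T$,*

$$
\frac1N\sum_{i=1}^N\mathbb E\|\hat\theta_i-\theta_i\|^2\le C\,a_{NT}.
$$

*(b) Fix $\psi_-<\psi_+$. Suppose that $\|W\|\le C$ and that $\|B^{-1}\|\le C$ for all $\psi\in[\psi_-,\psi_+]^N$. Consider the model $y_t=\Psi Wy_t+\lambda f_t+\varepsilon_t$, with $\psi$ in this cube, $\|\lambda\|\le1$, and $(f_t,\varepsilon_t')'$ i.i.d. standard normal. Every estimator $\check\psi$ satisfies*

$$
\sup_{\psi,\lambda}\ \frac1N\sum_{i=1}^N\mathbb E(\check\psi_i-\psi_i)^2\ge c\Big(\frac1N+\frac1T\Big).
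$$

With $\psi_->0$, the model in (b) satisfies the assumptions of (a) on each of the networks described after (3.1). On these networks the estimator is rate optimal in static panels, where $m$ can be fixed. In dynamic panels it is optimal up to the logarithmic factor $m$. Not knowing which shocks are correlated costs nothing in rate.

For inference on unit $i$ with triad $(i,j,k)$, define

$$
\nu_i^2=\frac{g_{jk}^2g_{ki}^2\Omega_{ii}\Omega_{jj}+g_{ji}^2g_{ki}^2\Omega_{jj}\Omega_{kk}+g_{ji}^2g_{kj}^2\Omega_{kk}\Omega_{ii}}{\kappa_{ijk}^2},
$$

$$
V_i=\nu_i^2\begin{pmatrix}1\\-\pi_i\end{pmatrix}\begin{pmatrix}1\\-\pi_i\end{pmatrix}'+\begin{pmatrix}0&0\\0&\Omega_{ii}Q_i^{-1}\end{pmatrix}.
$$

Let $\hat V_i$ be the plug-in estimator. It uses the sample moments of $\hat H$, and the residuals obtained by applying the triad estimator to the three cyclic orderings of $(i,j,k)$.

**Theorem 3.4 (individual coefficients).** *Suppose that Assumptions 1–4 and 5(a) hold, that the three shocks in each triad are mutually independent, and that $\sqrt T\,a_{NT}\to0$. Then there are nonrandom sets $\mathcal I_N$ of units, with $|\mathcal I_N|/N\to1$, such that for every sequence $i\in\mathcal I_N$,*

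$$
\sqrt T\,\hat V_i^{-1/2}(\hat\theta_i-\theta_i)\xrightarrow{d}N(0,I_{p+1}).
$$

**Remark 3.2.** The exceptional set cannot be removed when the loadings are unrestricted. The proof of Theorem 3.3(b) shows that a local factor can exactly offset a change in any single $\psi_i$.

We turn to aggregates. Call a twice continuously differentiable function $F:\Theta^N\to\mathbb R$ a *smooth average* if, throughout $\Theta^N$,

$$
\max_i\|\partial F/\partial\theta_i\|\le C/N,\qquad \|\nabla^2F\|\le C/N.
$$

Coordinates of $N^{-1}\sum_i\theta_i$ are examples. So are the average total and direct effects of LeSage and Pace (2009),

$$
N^{-1}\mathbf 1'R^{-1}\beta\qquad\text{and}\qquad N^{-1}\operatorname{tr}\{R^{-1}\operatorname{diag}(\beta)\}, \tag{3.2}
$$

and their difference, the indirect effect. Here $\beta$ collects the coefficients on one covariate. The matrix $R$ is $B$ for short-run effects. For long-run effects it is $B-\operatorname{diag}(\rho_i)$, where $\rho_i$ is the coefficient on $y_{i,t-1}$. For these examples we require $W$ and $R^{-1}$ to have bounded absolute row and column sums throughout $\Theta^N$.

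**Theorem 3.5 (mean coefficients and average effects).** *Suppose that Assumptions 1–4 and 5(a) hold.*

*(a) For every smooth average $F$,*

$$
\mathbb E\big|F(\hat\theta_1,\dots,\hat\theta_N)-F(\theta_1,\dots,\theta_N)\big|\le C\,a_{NT}.
$$

*(b) Let the $\theta_i$ be i.i.d. with mean $\theta$ and variance $\Sigma_\theta$, and let the assumptions hold conditionally on them with nonrandom constants. If $\sqrt N\,a_{NT}\to0$, then*

$$
\sqrt N(\hat\theta_{MG}-\theta)\xrightarrow{d}N(0,\Sigma_\theta).
$$

*The sample covariance matrix of the $\hat\theta_i$ is consistent for $\Sigma_\theta$.*

The condition in (b) is equivalent to $m^2/N\to0$ and $m^2N/T^2\to0$. Under it, the estimated average effects differ from those computed with the true coefficients by $o_p(N^{-1/2})$.

Inference extends to an unknown pattern of correlations if the nonzero covariances are not too small. Compute residuals from $\hat H$ and the median estimator, and let $\hat\Omega_{ab}$ be their sample covariances. Fix $\tau\in(0,1]$ and an ordering of the pairs in $\mathcal N_i$. Select the first triad $(i,j,k)$ whose three estimated covariances are below $\tau$ in absolute value, or the first triad if none qualifies.

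**Proposition 3.2 (selected triads).** *Suppose that Assumptions 1–4 and 5(b) hold, and that every nonzero $\Omega_{ab}$ with $a,b\in\{i\}\cup\mathcal N_i$ has $|\Omega_{ab}|\ge2\tau$, for every $i$. Then Theorems 3.4 and 3.5 hold for the estimator based on the selected triads, with $a_{NT}$ replaced by $a_{NT}/\tau^2$. The independence condition of Theorem 3.4 is imposed on the valid triads.*

## 4 Illustration: Two Networks

The variance $\nu_i^2$ can be computed by hand in simple designs. Take $\Omega=I$, a common value $\psi$, and covariates with zero coefficients, so that covariate-based instruments carry no information.

First let the network consist of separate triangles with weights $1/2$. Within a triangle, $g_{ij}=1/\{(1-\psi)(2+\psi)\}$ for $i\neq j$. Hence

$$
\nu_i^2=\tfrac34(1-\psi)^2(2+\psi)^2,
$$

which is finite even at $\psi=0$.

Next take the ring with weights $1/2$ used in the simulations of Chen et al. (2025), and the triad $(i,i-1,i+1)$. Put $\vartheta=(1-\sqrt{1-\psi^2})/\psi$. As $N\to\infty$, the value of $g_{ij}$ at distance $h\ge1$ tends to $g_h=\vartheta^h/(\psi\sqrt{1-\psi^2})$. Hence

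$$
\nu_i^2\to\frac{1+2\vartheta^2}{4\vartheta^2g_1^2}.
$$

At $\psi=0.6$, the standard error is about $0.9/\sqrt T$ for triangles and $2.4/\sqrt T$ for the ring. At $\psi=0.25$, the values are $1.5/\sqrt T$ and $7.6/\sqrt T$. A network without triangles identifies a spillover through its indirect effects, so precision is low when spillovers are small.

## 5 Concluding Remarks

Heterogeneous spillovers can be separated from correlated local shocks without instruments, and without knowing where the correlation lies. Under the sign restrictions, the boundary is that each shock be correlated with fewer than half of all shocks. On large networks with informative triads, aggregate shocks of any strength can also be removed, and estimation needs only one singular value decomposition and a set of $2\times2$ eigenvalue problems.

The results rely on linearity and on known weights. They establish optimal rates but not efficiency, and finite-sample performance has not been studied here.

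## References

Aquaro, M., Bailey, N. and Pesaran, M. H. (2021). Estimation and inference for spatial models with heterogeneous coefficients: An application to US house prices. *Journal of Applied Econometrics* 36, 18–44.

Armstrong, T. B., Weidner, M. and Zeleneev, A. (2022). Robust estimation and inference in panels with interactive fixed effects. arXiv:2210.06639.

Bai, J. and Li, K. (2021). Dynamic spatial panel data models with common shocks. *Journal of Econometrics* 224, 134–160.

Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.

Bramoullé, Y., Djebbari, H. and Fortin, B. (2009). Identification of peer effects through social networks. *Journal of Econometrics* 150, 41–55.

Chen, J., Cui, G., Sarafidis, V. and Yamagata, T. (2025). IV estimation of heterogeneous spatial dynamic panel models with interactive effects. arXiv:2501.18467.

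Chen, J., Shin, Y. and Zheng, C. (2022). Estimation and inference in heterogeneous spatial panel data models with a multifactor error structure. *Journal of Econometrics* 229, 55–79.

Chudik, A. and Pesaran, M. H. (2015). Common correlated effects estimation of heterogeneous dynamic panel data models with weakly exogenous regressors. *Journal of Econometrics* 188, 393–420.

Gabaix, X. and Koijen, R. S. J. (2024). Granular instrumental variables. *Journal of Political Economy* 132, 2274–2303.

Graham, B. S. (2008). Identifying social interactions through conditional variance restrictions. *Econometrica* 76, 643–660.

Hall, P. and Heyde, C. C. (1980). *Martingale Limit Theory and Its Application*. Academic Press.

Han, C. (2008). Detecting invalid instruments using L1-GMM. *Economics Letters* 101, 285–287.

Hausman, J. A. and Taylor, W. E. (1983). Identification in linear simultaneous equations models with covariance restrictions: An instrumental variables interpretation. *Econometrica* 51, 1527–1549.

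Kang, H., Zhang, A., Cai, T. T. and Small, D. S. (2016). Instrumental variables estimation with some invalid instruments and its application to Mendelian randomization. *Journal of the American Statistical Association* 111, 132–144.

Latała, R. (2005). Some estimates of norms of random matrices. *Proceedings of the American Mathematical Society* 133, 1273–1282.

LeSage, J. P. and Pace, R. K. (2009). *Introduction to Spatial Econometrics*. CRC Press.

Manski, C. F. (1993). Identification of endogenous social effects: The reflection problem. *Review of Economic Studies* 60, 531–542.

Martellosio, F. (2022). Non-identifiability in network autoregressions. arXiv:2011.11084.

Qian, E. (2023). Heterogeneity-robust granular instruments. arXiv:2304.01273.

Rose, C. D. (2017). Identification of peer effects through social networks using variance restrictions. *Econometrics Journal* 20, S47–S60.

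Shi, W. and Lee, L.-F. (2017). Spatial dynamic panel data models with interactive fixed effects. *Journal of Econometrics* 197, 323–347.

Stanghellini, E. (1997). Identification of a single-factor model using graphical Gaussian rules. *Biometrika* 84, 241–244.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

## Appendix A: Proofs of the Main Theoretical Results

We begin with notation for the first two proofs, omitting time subscripts. Let $y^\circ$ be the residual from projecting $y$ on the whole vector $q$, and put $z^\circ=Wy^\circ$. If two structures fit the data, their shocks are $\varepsilon=By^\circ$ and $\tilde\varepsilon=\tilde By^\circ$. With $\delta=\psi-\tilde\psi$, we therefore have

$$
\tilde\varepsilon_i=\varepsilon_i+\delta_iz_i^\circ,\qquad \mathbb E(z_i^\circ\varepsilon_j)=g_{ij}. \tag{A.1}
$$

It suffices to show that $\delta=0$. Indeed, $\gamma_i$ is then the coefficient from projecting $y_i-\psi_iz_i$ on $q_i$, and $\Omega$ is determined as well.

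**Proof of Theorem 3.1.** *(a)* Let $\tilde g_{ij}=\mathbb E(z^\circ_i\tilde\varepsilon_j)=(W\tilde B^{-1}\tilde\Omega)_{ij}$. By (A.1),

$$
\tilde\Omega_{ij}=\mathbb E(\tilde\varepsilon_i\varepsilon_j)+\delta_j\mathbb E(\tilde\varepsilon_iz_j^\circ)=\Omega_{ij}+\delta_ig_{ij}+\delta_j\tilde g_{ji}. \tag{A.2}
$$

The Neumann series gives $\tilde g_{ji}\ge0$. Strong connectivity, $\psi>0$ and (3.1) give $g_{ij}>0$ for all $i,j$.

Let $I_+$, $I_-$ and $I_0$ be the sets of units on which $\delta$ is positive, negative and zero. If $i\in I_+$ and $j\in I_+\cup I_0$, then (A.2) yields $\tilde\Omega_{ij}>0$. Hence

$$
I_+\ne\emptyset\ \Longrightarrow\ |I_+|+|I_0|\le s.
$$

If $i\in I_-$ and $j\in I_-\cup I_0$, then (A.2) yields $\Omega_{ij}>\tilde\Omega_{ij}\ge0$. Hence

$$
I_-\ne\emptyset\ \Longrightarrow\ |I_-|+|I_0|\le s.
$$

If exactly one of $I_+,I_-$ is nonempty, then $N\le s$. If both are nonempty, then $N\le2s$. Each case contradicts $s<N/2$, so $\delta=0$.

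*(b)* Row scalings can be absorbed into $\psi$, so assume that $W$ is symmetric. Then $G=W(I-\Psi W)^{-1}=(I-W\Psi)^{-1}W$ is symmetric, and all its entries are positive.

Split the units into blocks 1 and 2, of sizes $\lceil N/2\rceil$ and $\lfloor N/2\rfloor$. Both sizes are at most $s$. For small $u>0$, set $\delta_i=u$ on block 1 and $\delta_i=-u$ on block 2, and put $\tilde\psi=\psi-\delta$. Write

$$
X=G_{12},\qquad R_1=I+uG_{11},\qquad R_2=I-uG_{22}.
$$

Let $\Omega$ be block diagonal with the symmetric blocks

$$
\Omega_1=R_1^{-1}+R_1^{-1}XR_2^{-1}X'R_1^{-1},\qquad
\Omega_2=R_2^{-1}+R_2^{-1}X'R_1^{-1}XR_2^{-1}.
$$

We have

$$
\tilde BB^{-1}=I+\operatorname{diag}(\delta)G=\begin{pmatrix}R_1&uX\\-uX'&R_2\end{pmatrix}.
$$

Define $\tilde\Omega=\tilde BB^{-1}\Omega(\tilde BB^{-1})'$. Its upper right block is $u(X\Omega_2R_2-R_1\Omega_1X)$. This block vanishes, because both products equal $X+XR_2^{-1}X'R_1^{-1}X$.

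As $u\to0$, both $\Omega$ and $\tilde\Omega$ tend to $\operatorname{diag}(I+XX',\,I+X'X)$. This limit is positive definite, and its two blocks have positive entries. For small $u$, both structures therefore lie in $\mathcal C_s$, and $\tilde\psi>0$. By construction, they give the same covariance matrix for $y_t$, and hence the same Gaussian distribution. $\square$

**Proof of Proposition 3.1.** Let $Z=G\Omega G'$. For diagonal $\Omega$ and $\tilde\Omega$, (A.1) gives

$$
\delta_ig_{ij}+\delta_jg_{ji}+\delta_i\delta_jZ_{ij}=0\qquad(i\ne j).
$$

Each $g_{ij}$ is a rational function of the parameters and is positive when $\psi$ is small and positive. Almost everywhere, then, all $g_{ij}$ are nonzero. In that case $\delta_j=0$ for one $j$ forces $\delta=0$. Otherwise all $\delta_i$ are nonzero, and $u_0=1$, $u_i=1/\delta_i$ solve

$$
u_jg_{ij}+u_ig_{ji}+u_0Z_{ij}=0\qquad(i\ne j). \tag{A.3}
$$

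The minors of this linear system are rational functions of the parameters. It is thus enough to find one parameter value at which (A.3) has only the zero solution.

A connected graph that is not complete contains a path $a,d,b$ with $a\neq b$ not adjacent. We can choose this path so that $b$ has a neighbour $e\ne d$. For otherwise both ends of every such path are leaves. Then $a$ is a leaf, so every other neighbour of $d$ ends such a path and is also a leaf, and the graph is a star.

Take $\Omega=I$, $\psi_b>0$ and $\psi_i=0$ for $i\ne b$. Then $(\Psi W)^2=0$ and $g_{ij}=w_{ij}+\psi_bw_{ib}w_{bj}$. We have $g_{ab}=g_{ba}=0$ and $Z_{ab}\ge w_{ad}w_{bd}>0$, so $u_0=0$.

All six off-diagonal values of $g$ among $b,d,e$ are positive. By (A.3), any two of $u_b,u_d,u_e$ are both zero or have opposite signs. So all three are zero. Equation (A.3) then propagates the zero along the links of the connected network. $\square$

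**Proof of Theorem 3.2.** The shock vector $\varepsilon_t$ is uncorrelated with $q_t^0$. Hence $\dot y_{at}=\psi_a\dot z_{at}+\varepsilon_{at}$ and $\mathbb E(\dot z_{at}\varepsilon_{bt})=g_{ab}$. It follows that

$$
\mathbf C_{ab}=\Phi_a\begin{pmatrix}\Omega_{ab}&g_{ba}\\ g_{ab}&*\end{pmatrix}\Phi_b',\qquad \Phi_a=\begin{pmatrix}1&\psi_a\\0&1\end{pmatrix},
$$

where $*$ denotes an entry whose value is immaterial. Since $\det\Phi_b=1$, we have $\Phi_b'J=J\Phi_b^{-1}$. The inner factors in (2.3) cancel, leaving $M=\Phi_i\check M\Phi_i^{-1}$ with

$$
\check M=\begin{pmatrix}-g_{ji}&\Omega_{ij}\\ *&g_{ij}\end{pmatrix}
\begin{pmatrix}-g_{kj}&\Omega_{jk}\\ *&g_{jk}\end{pmatrix}
\begin{pmatrix}-g_{ik}&\Omega_{ki}\\ *&g_{ki}\end{pmatrix}. \tag{A.4}
$$

For a valid triad, all three factors are lower triangular. So $\check M$ has diagonal $(\mu_-,\mu_+)$, and $(0,1)'$ is an eigenvector for $\mu_+$. The corresponding eigenvector of $M$ is $\Phi_i(0,1)'=(\psi_i,1)'$.

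If $\kappa_{ijk}=\mu_+-\mu_->0$, then the matrix $P$ in (2.4) equals $M-\mu_-I$. It has rank one, and its range is spanned by $(\psi_i,1)'$. Its first row is therefore $\psi_i$ times its second row. The second row is nonzero, since

$$
\psi_iP_{21}+P_{22}=\kappa_{ijk}. \tag{A.5}
$$

This proves (2.4). $\square$

The estimation results rest on two lemmas. Let $H^0$ be the factor-free part of $H$. For a triad $\alpha$, let $\hat S_\alpha$ and $S^0_\alpha$ be the principal submatrices of $T^{-1}\hat H\hat H'$ and $T^{-1}H^0H^{0\prime}$ formed by the rows of its three units. Put

$$
S_\alpha=\mathbb ES^0_\alpha,\qquad X_\alpha=\hat S_\alpha-S_\alpha^0,\qquad Y_\alpha=S^0_\alpha-S_\alpha,\qquad b_\alpha=\|X_\alpha\|_F+\|Y_\alpha\|_F^2.
$$

**Lemma A.1.** *Under Assumptions 1–4, consider any family of triads in which each unit appears at most $C$ times.*

*(a) We have $\mathbb E\|Y_\alpha\|_F^2\le C/T$. For nonrandom $U_\alpha$ with $\|U_\alpha\|_F\le1$, we have $\mathbb E(\sum_\alpha\langle U_\alpha,Y_\alpha\rangle)^2\le CN/T$.*

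*(b) We have $N^{-1}\sum_\alpha\mathbb Eb_\alpha\le Ca_{NT}$.*

**Proof.** Let $\xi_t=(\xi_{1t}',\xi_{2t}')'$. Column $t$ of $H^0$ is $\sum_{l\ge0}\mathcal A_l\xi_{t-l}$, with $\|\mathcal A_l\|\le C\varrho^l$. Hence $\operatorname{vec}H^0=\mathcal A\xi$ for a linear operator with $\|\mathcal A\|\le C$.

Given matrices $U_\alpha$ with $\|U_\alpha\|_F\le1$, embed each in the rows and columns of its triad, and let $U$ be their sum. Bounded overlap gives $\|U\|_F^2\le CN$. It also gives $\|U\|\le C$, since $|a'Ub|\le\sum_\alpha\|a_\alpha\|\|b_{(\alpha)}\|\le C\|a\|\|b\|$, where $a_\alpha$ and $b_{(\alpha)}$ are the corresponding subvectors.

*(a)* For independent standardised variables with bounded fourth moments, $\operatorname{Var}(\xi'\mathcal U\xi)\le C\|\mathcal U\|_F^2$ for any $\mathcal U$. Taking $\mathcal U=\mathcal A'(I_T\otimes U)\mathcal A$ gives

$$
\operatorname{Var}\langle U,T^{-1}H^0H^{0\prime}\rangle\le C\|U\|_F^2/T.
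$$

This proves the second claim. The first follows by letting $U$ select a single entry.

*(b) Step 1: the noise.* Let $\Xi$ be a matrix whose columns are $T$ consecutive vectors $\xi_t$. Latała (2005, Theorem 2) bounds the expected norm of a matrix with independent centred entries by a constant times

$$
\max_a\Big(\sum_t\mathbb E\xi_{at}^2\Big)^{1/2}+\max_t\Big(\sum_a\mathbb E\xi_{at}^2\Big)^{1/2}+\Big(\sum_{a,t}\mathbb E\xi_{at}^4\Big)^{1/4}.
$$

Thus $\mathbb E\|\Xi\|\le C\sqrt{N+T}$.

Write $\|\Xi\|=u'\Xi v$ with unit vectors $u,v$. Replacing $\xi_{at}$ by an independent copy $\xi^*_{at}$ lowers $\|\Xi\|$ by at most $|u_av_t(\xi_{at}-\xi_{at}^*)|$. The Efron–Stein inequality bounds the variance by the expected sum of squared decreases (Boucheron et al., 2013, Theorem 3.1). Therefore

$$
\operatorname{Var}\|\Xi\|\le\mathbb E\max_{a,t}(\xi_{at}-\xi^*_{at})^2\le\Big(\sum_{a,t}\mathbb E(\xi_{at}-\xi^*_{at})^4\Big)^{1/2}\le C\sqrt{NT}.
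$$

Summing over lags with Minkowski's inequality gives $\mathbb E\|H^0\|^2\le C(N+T)$.

*Step 2: the common component.* Write $H-H^0=\sum_{l\ge0}H^{(l)}$, where $H^{(l)}$ collects the terms in $f_{t-l}$. Each $H^{(l)}$ has rank at most $r$, and $\mathbb E\|H^{(l)}\|_F^2\le C\varrho^{2l}NT$.

Let $\ell=\lfloor m/r\rfloor$, $H_1=\sum_{l<\ell}H^{(l)}$ and $H_2=\sum_{l\ge\ell}H^{(l)}$. Then $\operatorname{rank}H_1\le m$. Assumption 3 gives

$$
\mathbb E\|H_2\|_*^2\le C\varrho^{2\ell}NT\le C(N+T).
$$

If $A=0$, then $H_2=0$.

*Step 3: removing principal components.* Put $n_0=\|H^0\|+\|H_2\|_*$. By the Eckart–Young theorem, $\|\hat H\|\le\|H-H_1\|\le n_0$. The matrix

$$
\hat H-H^0-H_2=H_1-(H-\hat H)
$$

has rank at most $2m$ and spectral norm at most $2n_0$. Hence $\|\hat H-H^0\|_*\le5mn_0$. Since

$$
\hat H\hat H'-H^0H^{0\prime}=(\hat H-H^0)\hat H'+H^0(\hat H-H^0)',
$$

we obtain $\|\hat H\hat H'-H^0H^{0\prime}\|_*\le10mn_0^2$.

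Now take $U_\alpha=X_\alpha/\|X_\alpha\|_F$, or zero if $X_\alpha=0$. Then

$$
\sum_\alpha\|X_\alpha\|_F=T^{-1}\langle U,\hat H\hat H'-H^0H^{0\prime}\rangle\le Cmn_0^2/T.
$$

By Steps 1 and 2, $\mathbb En_0^2\le C(N+T)$. Divide by $N$ and add the first bound in (a). $\square$

**Lemma A.2.** *Under Assumptions 1–4, let $\alpha=(i,j,k)$ be valid with $\kappa_{ijk}\ge c$. Then*

$$
\|\hat\theta_{ijk}-\theta_i\|^2\le Cb_\alpha,\qquad \Big\|\hat\theta_{ijk}-\theta_i-\frac1T\sum_{t=1}^T\chi_{it}\Big\|\le Cb_\alpha,
$$

*where*

$$
\chi_{it}=\begin{pmatrix}\zeta_{it}\\ Q_i^{-1}q^0_{it}\varepsilon_{it}-\pi_i\zeta_{it}\end{pmatrix},\qquad
\zeta_{it}=\frac{g_{jk}g_{ki}\,\varepsilon_{it}\varepsilon_{jt}-g_{ji}g_{ki}\,\varepsilon_{jt}\varepsilon_{kt}+g_{ji}g_{kj}\,\varepsilon_{kt}\varepsilon_{it}}{\kappa_{ijk}}.
$$

*Moreover, $T^{-1}\sum_t\chi_{it}$ is a nonrandom linear function of $Y_\alpha$, with norm at most $C$.*

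**Proof.** The estimator is $\varphi(\hat S_\alpha)$ for a fixed map $\varphi$ with values in $\Theta$. By Theorem 3.2, $\varphi(S_\alpha)=\theta_i$.

Let $\mathcal S$ be the closure of the set of matrices $S_\alpha$ allowed by the assumptions. It is compact. On $\mathcal S$, the following quantities are bounded away from zero:

- the eigenvalues of the regressor blocks;
- the gap between the eigenvalues of $M$;
- the denominator in (2.4), by (A.5);
- the distance of the result from the complement of $\Theta$.

Hence $\varphi$ has bounded first and second derivatives on a fixed neighbourhood of $\mathcal S$. It is also bounded everywhere. With $\Delta=X_\alpha+Y_\alpha$, it follows that

$$
\|\varphi(\hat S_\alpha)-\theta_i\|\le C\min\{1,\|\Delta\|_F\},
$$

$$
\|\varphi(\hat S_\alpha)-\theta_i-\nabla\varphi(S_\alpha)\Delta\|\le C\min\{\|\Delta\|_F,\|\Delta\|_F^2\}.
$$

Comparing $\|X_\alpha\|_F$ with $\|Y_\alpha\|_F$ shows that

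$$
\min\{1,\|\Delta\|_F^2\}\le\min\{\|\Delta\|_F,\|\Delta\|_F^2\}\le4b_\alpha. \tag{A.6}
$$

Also $\|\nabla\varphi(S_\alpha)X_\alpha\|\le Cb_\alpha$. It remains to show that $\nabla\varphi(S_\alpha)Y_\alpha=T^{-1}\sum_t\chi_{it}$.

The factorisation (A.4) is algebraic, so it also holds at perturbed moments. Each $\Omega_{ab}$ is then replaced by the cross moment of $\varepsilon_a$ and $\varepsilon_b$ after their own regressors are partialled out. The correction due to partialling contains, in each term, two moments between a shock and a regressor. These moments vanish at $S_\alpha$. In the direction $Y_\alpha$, the first-order change in this entry is therefore $\omega_{ab}=T^{-1}\sum_t\varepsilon_{at}\varepsilon_{bt}$.

Multiplying out (A.4), the first-order change in $\check M_{12}$ is

$$
g_{jk}g_{ki}\,\omega_{ij}-g_{ji}g_{ki}\,\omega_{jk}+g_{ji}g_{kj}\,\omega_{ki}.
$$

The eigenvector $(d,1)'$ of $\check M$ for its larger eigenvalue $\mu$ satisfies $d=\check M_{12}/(\mu-\check M_{11})$. At $S_\alpha$ the numerator is zero and the denominator is $\kappa_{ijk}$. The corresponding eigenvector of $M$ is $(\psi_i+d,1)'$. The first coordinate of the derivative is thus $T^{-1}\sum_t\zeta_{it}$.

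Finally, $\hat\gamma_i-\gamma_i$ is the coefficient from regressing $\varepsilon_i-d\,z_i$ on $q_i$. Its first-order part is $T^{-1}\sum_t(Q_i^{-1}q_{it}^0\varepsilon_{it}-\pi_i\zeta_{it})$. $\square$

**Proof of Theorem 3.3.** *(a)* Under Assumption 5(a), the claim follows from Lemmas A.1(b) and A.2.

Under Assumption 5(b), let $n=6s$. Among the $n(n-1)$ ordered pairs $(j,k)$ in $\mathcal N_i$, at most $(s-1)n$ have $\Omega_{ij}\ne0$. The same bound holds for $\Omega_{ki}\neq 0$ and for $\Omega_{jk}\neq 0$. Since $3(s-1)n<n(n-1)/2$, more than half of the triads are valid.

Each coordinate of the median therefore lies between the smallest and the largest valid estimate. Hence $\|\hat\theta_i-\theta_i\|^2$ is at most the sum of $\|\hat\theta_{ijk}-\theta_i\|^2$ over the valid triads. The same two lemmas complete the proof.

*(b) The term $1/T$.* Take $\lambda=0$ and $\psi\in\{\psi_-,\psi_-+h\}^N$, with $h=c_0/\sqrt T$. The precision matrix of $y_t$ is $B'B$, and its eigenvalues lie in $[c,C]$. Changing one coordinate of $\psi$ changes this matrix by at most $Ch$ in Frobenius norm.

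The Kullback–Leibler divergence between neighbouring vertices is thus at most $CTh^2$. For small $c_0$, their total variation distance is at most $1/2$. Assouad's lemma (Tsybakov, 2009, Theorem 2.12) then shows that, under the uniform prior, any decision rule misclassifies each coordinate with probability at least $1/4$. The maximal risk is at least $h^2/16$.

*The term $1/N$.* Fix a unit $i$. Let $\psi$ have all coordinates equal to $\psi_-$, and let $\tilde\psi$ differ from it only in that $\tilde\psi_i=\psi_-+h$, where $h>0$ is now a small constant. Let $b'$ and $w'$ be the $i$th rows of $B$ and $W$. Define

$$
l_\pm=\sqrt{h/2}\,\big(b-\tfrac h2w\pm w\big).
$$

Then

$$
B'B-\tilde B'\tilde B=bb'-(b-hw)(b-hw)'=l_+l_+'-l_-l_-'.
$$

Put $u=(B')^{-1}l_+$ and $\tilde u=(\tilde B')^{-1}l_-$. For small $h$, both have squared norm at most $1/2$. Set

$$
\lambda=u/\sqrt{1-\|u\|^2},\qquad \tilde\lambda=\tilde u/\sqrt{1-\|\tilde u\|^2}.
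$$

Both have norm at most one, and $(I+\lambda\lambda')^{-1}=I-uu'$. The precision matrix of $y_t$ under $(\psi,\lambda)$ is therefore $B'B-l_+l_+'$. Under $(\tilde\psi,\tilde\lambda)$ it is $\tilde B'\tilde B-l_-l_-'$. These matrices are equal, so the two distributions coincide. The maximal risk is at least $h^2/(4N)$. $\square$

**Proof of Theorem 3.4.** Let $b_i$ denote $b_\alpha$ for the triad of unit $i$, and define

$$
\mathcal I_N=\{i:\ \mathbb Eb_i\le a_{NT}^{1/2}T^{-1/4}\}.
$$

By Lemma A.1(b), the fraction of excluded units is at most $C(\sqrt T\,a_{NT})^{1/2}\to0$. For $i\in\mathcal I_N$, we have $\sqrt T\,b_i\to0$ in probability. Lemma A.2 then gives

$$
\sqrt T(\hat\theta_i-\theta_i)=T^{-1/2}\sum_t\chi_{it}+o_p(1).
$$

Let $\mathcal G_t$ be generated by $\xi_1$ up to time $t$ and $\xi_2$ up to time $t+1$. Then $q_t^0$ is $\mathcal G_{t-1}$-measurable, and $\varepsilon_t$ is independent of $\mathcal G_{t-1}$. So $\chi_{it}$ is a martingale difference sequence.

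Independence within the triad gives $\mathbb E\zeta_{it}^2=\nu_i^2$, $\mathbb E(\zeta_{it}\varepsilon_{it})=0$ and $\mathbb E\|\chi_{it}\|^4\le C$. The average conditional variance is $V_i$, with $Q_i^{-1}$ replaced by $Q_i^{-1}(T^{-1}\sum_tq_{it}^0q_{it}^{0\prime})Q_i^{-1}$. By Lemma A.1(a), it equals $V_i+o_p(1)$.

The $g$'s are bounded and $\kappa_{ijk}\ge c$, so $\nu_i^2$ is bounded away from zero. The eigenvalues of $V_i$ therefore lie in $[c,C]$. Convergence of the conditional variance and the Lyapunov condition give asymptotic normality by the martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1).

Finally, strength is invariant under cyclic reordering. So $\hat V_i$ is a fixed function of $\hat S_\alpha$ that is uniformly continuous near $\mathcal S$ and equals $V_i$ at $S_\alpha$. Since $\hat S_\alpha-S_\alpha=o_p(1)$ for $i\in\mathcal I_N$, we have $\hat V_i-V_i=o_p(1)$. $\square$

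**Proof of Theorem 3.5.** *(a)* Taylor's theorem on the convex set $\Theta^N$ and Lemma A.2 give

$$
\Big|F(\hat\theta_1,\dots,\hat\theta_N)-F(\theta_1,\dots,\theta_N)-\sum_i\Big(\frac{\partial F}{\partial\theta_i}\Big)'\frac1T\sum_t\chi_{it}\Big|\le\frac CN\sum_ib_i.
$$

The right side has expectation at most $Ca_{NT}$ by Lemma A.1(b). The linear term has second moment at most $C/(NT)$ by Lemma A.1(a). Since $(NT)^{-1/2}\le a_{NT}$, the claim follows.

To see that the effects in (3.2) are smooth averages, perturb the coefficients in a direction $d$. The change in $R$ is a diagonal matrix plus a diagonal matrix times $W$, and the change in $\operatorname{diag}(\beta)$ is diagonal. Each of these diagonal matrices has Frobenius norm at most $\|d\|$.

Bounded row and column sums make every partial derivative $O(1/N)$. They also bound the spectral norms of $W$ and $R^{-1}$, and the entries of $R^{-1}\beta$, $WR^{-1}\beta$ and $\mathbf 1'R^{-1}$. Each term of the second directional derivative contains two of the diagonal matrices. By the Cauchy–Schwarz inequality, it is at most $C\|d\|^2/N$.

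*(b)* Apply (a) conditionally on the coefficients. This gives

$$
\sqrt N(\hat\theta_{MG}-\theta)=N^{-1/2}\sum_i(\theta_i-\theta)+o_p(1),
$$

and the Lindeberg–Lévy theorem yields the limit. By Theorem 3.3(a), $N^{-1}\sum_i\|\hat\theta_i-\theta_i\|^2=o_p(1)$. The sample covariance matrices of the $\hat\theta_i$ and the $\theta_i$ therefore have the same probability limit, $\Sigma_\theta$. $\square$

**Proof of Proposition 3.2.** Let $a,b$ belong to a candidate triad $\alpha$, and let $\hat\theta_a,\hat\theta_b$ be the median estimates. These are bounded, so

$$
|\hat\Omega_{ab}-\Omega_{ab}|\le C\big(\|\hat S_\alpha-S_\alpha\|_F+\|\hat\theta_a-\theta_a\|+\|\hat\theta_b-\theta_b\|\big).
$$

Let $p_i$ be the probability that some such error for unit $i$ is at least $\tau$. Apply Markov's inequality to $\min\{1,|\hat\Omega_{ab}-\Omega_{ab}|^2\}$. Together with (A.6), Lemma A.1(b) and Theorem 3.3(a), this gives

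$$
N^{-1}\sum_ip_i\le Ca_{NT}/\tau^2.
$$

Outside this event, the rule selects the first valid triad in the ordering. That triad exists by the proof of Theorem 3.3(a), is nonrandom, and satisfies the conditions of Assumption 5(a).

All estimates lie in $\Theta$. Selection errors therefore change a smooth average, and the average squared error, by at most $Ca_{NT}/\tau^2$ in expectation. This gives Theorem 3.5. For Theorem 3.4, also remove from $\mathcal I_N$ the units with $p_i>(a_{NT}/\tau^2)^{1/2}$. They form a vanishing fraction, and each remaining unit uses its first valid triad with probability tending to one. $\square$
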